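\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\betat}{\widetilde{\beta}}
\newcommand{\Yh}{\widehat{Y}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\ah}{\widehat{\alpha}}

\title{A short construction of symplectic forms on trisected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lambert-Cole showed that a symplectic 1-cocycle on a trisected 4-manifold $X$ yields a symplectic form with concave boundary near the spine, and that this form extends over $X$ when three contact structures are tight. We give a short proof of his theorem, including its statements on uniqueness and on families. Near the spine the form is given by one formula. We mollify the trisection to get a closed 2-form of nonnegative square and add a small exact term. The effect of this term only has to be computed to first order, at the points where the square vanishes.
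\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented smooth 4-manifold. By a theorem of Gay and Kirby \cite{GK}, it can be cut into three standard pieces. We index these by $\lambda\in\mathbb{Z}/3$.

\begin{definition}
A {\it trisection} $\cT$ of genus $g$ writes $X=Z_1\cup Z_2\cup Z_3$, where the sectors $Z_\lambda$ are 4-dimensional 1-handlebodies and the intersections $H_\lambda=Z_\lambda\cap Z_{\lambda+1}$ are genus $g$ handlebodies with common boundary $\Sigma=Z_1\cap Z_2\cap Z_3$. Its {\it spine} is $H_1\cup H_2\cup H_3$.
\end{definition}

The spine determines the smooth manifold $X$, which suggests the following question.

\begin{question}
Which data on the spine determine a symplectic form on $X$?
\end{question}

Lambert-Cole, Meier and Starkston proved that every closed symplectic 4-manifold has a trisection whose sectors are Weinstein domains \cite{LMS}. Lambert-Cole extracted from such a trisection three closed 1-forms on the handlebodies \cite{LC20}. In \cite{LC22} he answered the question by building a symplectic form from such a triple; see \cite{LC24} for the generality of his criterion. In this paper we give a simpler proof of the main theorem of \cite{LC22}.

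\subsection{Cocycles and cohomology}

Closed 1-forms $\betat_\lambda$ on $H_\lambda$ whose restrictions to $\Sigma$ add up to zero define a class
\[[\betat]\in\check H^1(\cT,\mathcal{H}^1_{DR})\cong H^2_{DR}(X),\]
as explained in \cite[Section 1.1]{LC22}. We only need the meaning of this \v Cech--de Rham isomorphism. A closed 2-form represents $[\betat]$ if it has primitives $\alpha_\lambda$ near the sectors $Z_\lambda$ with $\alpha_\lambda-\alpha_{\lambda+1}=\betat_\lambda$ on $H_\lambda$.

\subsection{Main theorem}

As in \cite[Section 4.1]{LC22}, we fix product coordinates near the spine. They are recalled in Section \ref{sub:coordinates}, and they orient $\Sigma$ and give each $H_\lambda$ a collar coordinate $s\geq0$.

\begin{definition}[\cite{LC22}]\label{def:cocycle}
For each $\lambda$, let $\betat_\lambda$ be a closed, nowhere zero 1-form on $H_\lambda$, with restriction $\beta_\lambda$ to $\Sigma$. The triple is a {\it symplectic 1-cocycle} if
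\begin{enumerate}
\item $\beta_1+\beta_2+\beta_3=0$;
\item the $\beta_\lambda$ vanish on a common set $B$ of $2g-2$ points, and $\beta_\lambda\wedge\beta_{\lambda+1}\geq0$ with equality only on $B$;
\item $\betat_\lambda=\beta_\lambda+d(sf)$ on a collar of $\Sigma$, for one smooth function $f\colon\Sigma\to\RR$ that equals $1$ or $-1$ near each point of $B$ and satisfies $\sum_{b\in B}f(b)=0$.
\end{enumerate}
An {\it $n$-parameter family} is a smooth family of such data over $[0,1]^n$, with the collar and the neighborhoods in (3) locally uniform in the parameter.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{LC22}}]\label{thrm:main}
Let $(\betat_1,\betat_2,\betat_3)$ be a symplectic 1-cocycle for $(X,\cT)$.
\begin{enumerate}
\item A regular neighborhood $N$ of the spine carries a symplectic form in the class $[\betat]|_N$. Along each boundary component $\Yh_1,\Yh_2,\Yh_3$ there is a Liouville vector field pointing into $N$.
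\item If the three induced contact structures are tight, then the form extends to a symplectic form on $X$ in the class $[\betat]$. Up to diffeomorphism, the result does not depend on the choices made in its construction.
\item An $n$-parameter family of symplectic 1-cocycles gives an $n$-parameter family of symplectic forms on $N$. If the contact structures are tight for one parameter value, it gives such a family on $X$. When $[\betat]$ is constant, these forms on $X$ are isotopic.
\end{enumerate}
\end{theorem}

\begin{remark}
The words ``with equality only on $B$'' are implicit in \cite{LC22}, where they are used in Proposition 4.2. They cannot simply be dropped. On the genus one trisection of $S^1\times S^3$, the triple $(d\theta,d\theta,-2d\theta)$ meets all the other conditions, and its class is zero. By Stokes' theorem, no exact symplectic form on $N$ is concave along the whole boundary.
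\end{remark}

\subsection{Comparison with earlier work}

We keep the plan of \cite{LC22}: build a degenerate form from the cocycle, perturb it by exact area forms on the leaves of $\ker\betat_\lambda$, and fill in the sectors. The proof there obtains the area forms from the structure theory of Morse form foliations and an Euler class argument. It then uses a second perturbation along a 1-complex through $B$, and joins the pieces by estimates in five regions. Here the form on $N$ is
\begin{equation}\label{eq:omega}
\omega=\sum_\lambda m_\lambda\,dt_\lambda\wedge\betat_\lambda+\epsilon\,d\Big(\sum_\lambda m_\lambda\mu_\lambda\Big).
\end{equation}
The function $t_\lambda$ is a coordinate normal to $H_\lambda$, the function $m_\lambda$ is a mollified delta function of $H_\lambda$, and $\mu_\lambda$ is {\it any} 1-form with $\betat_\lambda\wedge d\mu_\lambda>0$. The three forms $\mu_\lambda$ need no boundary condition and no relation to one another. They can therefore be found by a soft argument, and there is nothing to join. We never use a normal form at $B$, the number of its points, or the condition $\sum f(b)=0$.

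Several ingredients are classical. The partition of unity formula for the primitives is the usual one for the \v Cech--de Rham complex \cite{BT}. First-order perturbation of a semipositive form goes back to Thurston \cite{Th}; compare \cite{Au,ET}. Building closed 2-forms from transversals is due to Calabi \cite{Ca}; see also \cite{Su}, and \cite{Ka} for manifolds with boundary. Sections \ref{sub:cap} and \ref{sub:families} follow \cite[Section 5]{LC22}.

For the uniqueness in part (2), \cite{LC22} refers to the uniqueness of Weinstein fillings up to deformation \cite[Theorem 16.9(c)]{CE}. What is needed is uniqueness relative to the boundary, so we prove that version in Section \ref{sub:unique} by the method of Gromov and McDuff. The rest of the theorem does not depend on that subsection.

\section{Inspiration}

\subsection{The model of $\CP^2$}

On $\CP^2$, put $\rho_\lambda=|z_\lambda|^2/(|z_1|^2+|z_2|^2+|z_3|^2)$ and $\betat_\lambda=d\arg(z_{\lambda+1}/z_\lambda)$. The standard trisection has sectors $Z_\lambda=\{\rho_\lambda\geq\rho_{\lambda\pm1}\}$. Up to scale, the Fubini--Study form has the primitive
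\[\alpha_\lambda=\rho_{\lambda+1}\betat_\lambda-\rho_{\lambda-1}\betat_{\lambda-1}\]
on the chart $\{\rho_\lambda>0\}$. This formula makes sense for any cocycle and any partition of unity subordinate to the thickened sectors. For a well-chosen partition of unity we will find that $d\alpha_\lambda\wedge d\alpha_\lambda\geq0$.

\subsection{Perturbing to first order}

We pass from weak to strict inequalities with the following lemma.

\begin{lemma}\label{lemma:perturb}
Let $u_0,u_1,u_2$ be continuous functions on a compact space. Suppose that $u_0\geq0$, and that $u_1>0$ wherever $u_0=0$. Then $u_0+\epsilon u_1+\epsilon^2u_2>0$ for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
Choose $c>0$ with $u_1>c$ on $\{u_0=0\}$. On the compact set $\{u_1\leq c\}$, the function $u_0$ has a positive lower bound. Elsewhere the sum is at least $\epsilon c-\epsilon^2\max|u_2|$.
\end{proof}

\section{Handlebody setup}

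The following proposition is all that we need to know about the foliations $\ker\betat_\lambda$.

\begin{proposition}\label{prop:primitive}
Let $\theta$ be a closed, nowhere zero 1-form on an oriented 3-dimensional handlebody $H$. Then there is a 1-form $\mu$ on $H$ with $\theta\wedge d\mu>0$.
\end{proposition}

Attach a short open collar to $H$, to get a connected manifold $M$ without boundary on which $\theta$ is still closed and nowhere zero. Call a path $\gamma$ {\it positive} if $\theta(\gamma')>0$. Positive paths can be concatenated by rounding the corner. Calabi showed that, on a closed manifold, such a form has a positive loop through every point \cite{Ca}. The next lemma is the analogue for $H$.

\begin{lemma}\label{lemma:escape}
Every point of $H$ lies on an embedded positive path with both ends in $M\setminus H$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of points of $H$ from which no positive path reaches $M\setminus H$. Positivity is an open condition, so $Q$ is compact. A positive path that starts in $Q$ stays in $Q$.

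Choose a vector field $V$ on $M$ with $\theta(V)=1$. Since $\theta$ is closed, the local flow $\phi_t$ of $V$ preserves $\theta$. If a path $\gamma$ starts in $Q$ and lies in a leaf of $\ker\theta$, then $u\mapsto\phi_{cu}(\gamma(u))$ is positive for small $c>0$. Letting $c\to0$ shows that $\gamma$ lies in $Q$. Hence $Q$ is a union of leaves.

Suppose that $Q$ is nonempty. The orbits of $V$ are positive, so $\phi_t$ is defined near $Q$ for all $t\geq0$, and the compact sets $\phi_t(Q)$ decrease with $t$. Each of them meets every leaf in an open and closed subset, so it is a union of leaves. Their intersection $K$ is nonempty, compact, a union of leaves, and invariant under the flow in both directions. The last two properties imply that $K$ is open. So $K=M$, which contradicts $K\subset H$.

Thus a positive path leads from any point of $H$ to $M\setminus H$. Applying this to $-\theta$ gives a positive path arriving at the point from $M\setminus H$. Join the two, and make the result embedded by general position, keeping it through the given point.
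\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:primitive}]
For $p\in H$, thicken the path of Lemma \ref{lemma:escape} to a positively oriented tube $[0,1]\times D^2\subset M$. Take it so thin that every segment $[0,1]\times\{y\}$ is positive and both end disks miss $H$. Pull back a nonnegative bump 2-form from the interior of $D^2$, positive at the center, and extend by zero. This gives a closed 2-form $\eta_p$ on $H$ such that $\theta\wedge\eta_p$ is nonnegative everywhere and positive at $p$. By compactness, a finite sum $\eta$ of these forms has $\theta\wedge\eta>0$. Finally, $\eta=d\mu$ because $H^2_{DR}(H)=0$.
\end{proof}

\section{Constructing the form}

\subsection{Coordinates near the spine}\label{sub:coordinates}

A tubular neighborhood of $\Sigma$ is the product of $\Sigma$ with a disk in the $z$-plane. Put $s_\lambda+it_\lambda=e^{-2\pi i\lambda/3}z$. In this neighborhood, $H_\lambda$ lies over the ray $R_\lambda=\{t_\lambda=0,\ s_\lambda\geq0\}$ and has collar coordinate $s=s_\lambda$. The sector $Z_\lambda$ lies over the convex wedge $S_\lambda$ between $R_{\lambda-1}$ and $R_\lambda$. The form $A=dt_\lambda\wedge ds_\lambda$ does not depend on $\lambda$, and
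\begin{equation}\label{eq:linear}
s_1+s_2+s_3=0,\qquad dt_{\lambda+1}\wedge dt_\lambda=\tfrac{\sqrt3}{2}A,\qquad dt_\lambda\wedge ds_{\lambda\pm1}=-\tfrac12A.
\end{equation}
We orient $\Sigma$ so that $A\wedge\mathrm{vol}_\Sigma$ is positive on $X$.

For small $\delta>0$, prolong $H_\lambda$ to a handlebody $H_\lambda^+$ by letting $s_\lambda$ run down to $-\delta$. Extend the coordinate $t_\lambda$ to a product neighborhood $U_\lambda=H^+_\lambda\times[-\delta,\delta]$, in such a way that distinct $U_\lambda$ meet only near $\Sigma$. Extend $\betat_\lambda$ to $H^+_\lambda$ by the formula in Definition \ref{def:cocycle}(3); it is still nowhere zero for small $\delta$. Proposition \ref{prop:primitive} gives a 1-form $\mu_\lambda$ on $H_\lambda^+$. After pulling both forms back to $U_\lambda$, and with $H_\lambda$ oriented as part of $\partial Z_\lambda$, we have
\begin{equation}\label{eq:mu}
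dt_\lambda\wedge\betat_\lambda\wedge d\mu_\lambda>0\quad\text{on }U_\lambda.
\end{equation}

The {\it core} $C=\Sigma\times\{|z|\leq\delta\}$ lies in all three $U_\lambda$. On it we have $\betat_\lambda=\beta_\lambda+d(s_\lambda f)$, and so $\betat_1+\betat_2+\betat_3=0$. Therefore the 4-form
\[\Omega=A\wedge\betat_\lambda\wedge\betat_{\lambda+1}=A\wedge(\beta_\lambda+s_\lambda\,df)\wedge(\beta_{\lambda+1}+s_{\lambda+1}\,df)\]
on $C$ does not depend on $\lambda$. Near $B$ we have $df=0$, and away from $B$ the form $\beta_\lambda\wedge\beta_{\lambda+1}$ has a positive lower bound. So for small $\delta$, the form $\Omega$ is nonnegative and vanishes exactly over $B$.

\subsection{Mollifying the trisection}

Let $\kappa\geq0$ be a smooth radial function on $\CC$ of integral one, such that $\{\kappa>0\}$ is an open disk of radius $r<\delta/2$ about the origin. Using area on $S_\lambda$ and length on $R_\lambda$, define
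\[\rho_\lambda(z)=\int_{w\in S_\lambda}\kappa(z-w),\qquad m_\lambda(z)=\int_{w\in R_\lambda}\kappa(z-w).\]
These functions are positive exactly when the open $r$-disk about $z$ meets $S_\lambda$ or $R_\lambda$, respectively. If $|z|\geq2r$, the closure of that disk misses the origin and meets at most one ray. So in that region, all six functions depend only on $t_j$ near the ray $R_j$, and they are locally constant at distance more than $r$ from the rays. We use the same functions of $t_j$, and the same constants, to extend them smoothly over $X$.

The $\rho_\lambda$ form a partition of unity, and $m_\lambda$ is supported in the interior of $U_\lambda$. Near any point outside $C$, the functions $m_{j\pm1}$ and $\rho_{j-1}$ vanish identically for some $j$. Put $\tau_\lambda=m_\lambda\,dt_\lambda$. The inward unit conormals of $S_\lambda$ are $dt_{\lambda-1}$ and $-dt_\lambda$, so the divergence theorem gives
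\begin{equation}\label{eq:drho}
d\rho_\lambda=\tau_{\lambda-1}-\tau_\lambda.
\end{equation}

Now define
\[\Zh_\lambda=\{\rho_\lambda\geq\tfrac23\},\qquad \Yh_\lambda=\{\rho_\lambda=\tfrac23\},\qquad N=\{\rho_1,\rho_2,\rho_3\leq\tfrac23\}.\]
Since $S_\lambda$ is convex, $\rho_\lambda\leq\frac12$ outside the interior of $Z_\lambda$. On $N\cap Z_\lambda$ we have $0<\rho_\lambda<1$, and hence $m_{\lambda-1}+m_\lambda>0$. By \eqref{eq:drho}, $\rho_\lambda$ strictly increases there along any vector field with $dt_{\lambda-1}>0$ on $U_{\lambda-1}$ and $dt_\lambda<0$ on $U_\lambda$. So $N\cap Z_\lambda$ is a collar of $\partial Z_\lambda$. It follows that $N$ is a regular neighborhood of the spine and that $\Zh_\lambda$ is a 1-handlebody. The boundary $\Yh_\lambda$ of $\Zh_\lambda$ has outward conormal
\[\zeta_\lambda=-d\rho_\lambda=\tau_\lambda-\tau_{\lambda-1}.\]

\subsection{The unperturbed form}

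Define
\[\omega_0=\sum_\lambda\tau_\lambda\wedge\betat_\lambda\quad\text{on }X,\qquad \alpha_\lambda=\rho_{\lambda+1}\betat_\lambda-\rho_{\lambda-1}\betat_{\lambda-1}\quad\text{on }\{\rho_\lambda>0\}\supset Z_\lambda.\]
On these domains each coefficient is supported where the corresponding form is defined, and we extend by zero.

\begin{lemma}\label{lemma:omega0}
The following hold.
\begin{enumerate}
\item $d\alpha_\lambda=\omega_0$ and $\alpha_\lambda-\alpha_{\lambda+1}=\betat_\lambda$. Thus $\omega_0$ is closed and represents $[\betat]$.
\item $\omega_0^2=\sqrt3\,(m_1m_2+m_2m_3+m_3m_1)\,\Omega$ on $C$, and $\omega_0^2=0$ elsewhere.
\item $\zeta_\lambda\wedge\alpha_\lambda\wedge\omega_0=\frac16\,\omega_0^2$ along $\Yh_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $C$, equation \eqref{eq:drho} and the relation $\sum\betat_\lambda=0$ give
\begin{align*}
d\alpha_\lambda&=(\tau_\lambda-\tau_{\lambda+1})\wedge\betat_\lambda-(\tau_{\lambda+1}-\tau_{\lambda-1})\wedge\betat_{\lambda-1}=\omega_0,\\
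\alpha_\lambda-\alpha_{\lambda+1}&=(\rho_\lambda+\rho_{\lambda+1})\betat_\lambda-\rho_{\lambda-1}(\betat_{\lambda-1}+\betat_{\lambda+1})=\betat_\lambda.
\end{align*}
Outside $C$ we locally have $\omega_0=\tau_j\wedge\betat_j$, $\alpha_j=\rho_{j+1}\betat_j$ and $\alpha_{j+1}=-\rho_j\betat_j$, with $\rho_j+\rho_{j+1}=1$ and $d\rho_{j+1}=\tau_j$. This proves (1), and it shows that $\omega_0^2=0$ outside $C$. On $C$ we have
\[\omega_0^2=2\sum_\lambda m_\lambda m_{\lambda+1}\,dt_{\lambda+1}\wedge dt_\lambda\wedge\betat_\lambda\wedge\betat_{\lambda+1},\]
and (2) follows from \eqref{eq:linear}.

For (3), write $\alpha_\lambda=a\theta+b\theta'$, where $a=\rho_{\lambda+1}$, $b=\rho_{\lambda-1}$, $\theta=\betat_\lambda$ and $\theta'=-\betat_{\lambda-1}$. Then $\zeta_\lambda=da+db$ and $\omega_0=da\wedge\theta+db\wedge\theta'$. Hence
\[\zeta_\lambda\wedge\alpha_\lambda\wedge\omega_0=(a+b)\,da\wedge\theta\wedge db\wedge\theta'=\tfrac12(a+b)\,\omega_0^2,\]
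and $a+b=\frac13$ on $\Yh_\lambda$.
\end{proof}

\subsection{The perturbation}

Let $\mu=\sum m_\lambda\mu_\lambda$. This is a smooth 1-form on $X$.

\begin{lemma}\label{lemma:key}
Let $p\in N$ be a point where $\omega_0^2=0$. Then $\omega_0\wedge d\mu>0$ at $p$. If moreover $p\in\Yh_\lambda$, then $\zeta_\lambda\wedge\alpha_\lambda=c\,\omega_0$ at $p$ for some $c>0$.
\end{lemma}

\begin{proof}
The sum $m=m_1+m_2+m_3$ is positive on $N$. So Lemma \ref{lemma:omega0}(2) leaves two cases. All forms below are evaluated at $p$.

\smallskip
\noindent{\bf Case 1: exactly one $m_j$ is nonzero.} Here $\omega_0=m_j\,dt_j\wedge\betat_j$. The functions $m_{j\pm1}$ are at their minimum, so $dm_{j\pm1}=0$. Differentiating \eqref{eq:drho} then gives $dm_j\wedge dt_j=0$. By \eqref{eq:mu},
\[\omega_0\wedge d\mu=m_j^2\,dt_j\wedge\betat_j\wedge d\mu_j>0.\]
We also have $\rho_{j-1}=0$, because a disk that meets only the ray $R_j$ misses the opposite wedge $S_{j-1}$. So if $p\in\Yh_\lambda$, then $\lambda$ is $j$ or $j+1$. The pair $(\zeta_\lambda,\alpha_\lambda)$ equals $(\tau_j,\frac13\betat_j)$ or $(-\tau_j,-\frac13\betat_j)$ accordingly, and $c=\frac13$.

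\smallskip
\noindent{\bf Case 2: $p\in C$ lies over $B$.} Here $f=\pm1$ and $\betat_j=f\,ds_j$ for every $j$. Thus $dt_j\wedge\betat_j=fA$ for every $j$, and $\omega_0=mfA$. The $m_j$ are functions of $z$, so $A\wedge dm_j=0$. By \eqref{eq:mu},
\[\omega_0\wedge d\mu=m\sum_j m_j\,dt_j\wedge\betat_j\wedge d\mu_j>0.\]
Next, \eqref{eq:linear} gives
\begin{align*}
\zeta_\lambda\wedge\alpha_\lambda&=(m_\lambda\,dt_\lambda-m_{\lambda-1}\,dt_{\lambda-1})\wedge f(\rho_{\lambda+1}\,ds_\lambda-\rho_{\lambda-1}\,ds_{\lambda-1})\\
&=\Big(m_\lambda\big(\rho_{\lambda+1}+\tfrac12\rho_{\lambda-1}\big)+m_{\lambda-1}\big(\rho_{\lambda-1}+\tfrac12\rho_{\lambda+1}\big)\Big)fA.
\end{align*}
On $\Yh_\lambda$ the coefficient of $fA$ is positive, since $m_\lambda+m_{\lambda-1}>0$ and $\rho_{\lambda+1}+\rho_{\lambda-1}=\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:main}(1)]
Put $\omega=\omega_0+\epsilon\,d\mu$, as in \eqref{eq:omega}, and $\ah_\lambda=\alpha_\lambda+\epsilon\mu$. Then $\omega$ is a closed form on $X$ in the class $[\betat]$, and $\ah_\lambda$ is a primitive for it near $Z_\lambda$. On $N$ and along $\Yh_\lambda$, respectively,
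\begin{align*}
\omega^2&=\omega_0^2+2\epsilon\,\omega_0\wedge d\mu+\epsilon^2\,d\mu\wedge d\mu,\\
\zeta_\lambda\wedge\ah_\lambda\wedge\omega&=\tfrac16\omega_0^2+\epsilon\,(\zeta_\lambda\wedge\alpha_\lambda\wedge d\mu+\zeta_\lambda\wedge\mu\wedge\omega_0)+\epsilon^2\,\zeta_\lambda\wedge\mu\wedge d\mu.
\end{align*}
The constant terms are nonnegative. At a point of $\Yh_\lambda$ where they vanish, Lemma \ref{lemma:key} gives $\zeta_\lambda\wedge\alpha_\lambda=c\,\omega_0$, and hence $\zeta_\lambda\wedge\omega_0=0$. So wherever the constant terms vanish, the coefficients of $\epsilon$ are $2\,\omega_0\wedge d\mu>0$ and $c\,\omega_0\wedge d\mu>0$. By Lemma \ref{lemma:perturb}, both 4-forms are positive for all small $\epsilon>0$.

Therefore $\omega$ is symplectic on $N$, and $\ah_\lambda$ is a positive contact form on $\partial\Zh_\lambda$. The Liouville vector field $L$ defined near $\Yh_\lambda$ by $\iota_L\omega=\ah_\lambda$ satisfies
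\[\zeta_\lambda(L)\,\omega^2=2\,\zeta_\lambda\wedge\ah_\lambda\wedge\omega>0,\]
so it points into $N$.
\end{proof}

\begin{remark}
Although we do not use it below, we explain why these are the grafted contact structures of \cite{LC22}. Both constructions start from a confoliation $\alpha=a\betat_\lambda-b\betat_{\lambda-1}$ on a rounded copy of $\partial Z_\lambda$. The ratio $a/(a+b)$ passes from $0$ to $1$ near $\Sigma$, with nonzero derivative in between. Both then add a small multiple of a 1-form $\mu$ such that $\alpha\wedge d\mu+\mu\wedge d\alpha>0$ wherever $\alpha\wedge d\alpha=0$. This condition is convex in $\mu$ and open among such $\alpha$. After scaling so that $a+b=1$, it holds for $\mu=a\mu_\lambda+b\mu_{\lambda-1}$, by the two cases of Lemma \ref{lemma:key}. So Lemma \ref{lemma:perturb} and Gray's theorem show that the isotopy class does not depend on $\mu$, on the weights, or on the rounding.
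\end{remark}

\section{The 4-dimensional sectors}

\subsection{Capping off}\label{sub:cap}

Let $P$ be the plane with $k$ punctures, given the structure of a complete Weinstein surface with area form $\sigma$. Let $E_k=P\times\CC$, with the product Liouville form $\gamma_k$ and symplectic form $\omega_k=\sigma+\sigma_\CC$. This is the completion of a Weinstein domain $W_k\cong\natural_kS^1\times B^3$. We use two standard facts.
\begin{enumerate}
\item Every positive, cooriented, tight contact structure on $\#_kS^1\times S^2$ is contactomorphic to $\partial W_k$ \cite{El,Co}.
\item Every diffeomorphism of $\partial W_k$ extends over $W_k$ \cite{LP}. For $k=0$ this is Cerf's theorem.
\end{enumerate}

\begin{proposition}\label{prop:cap}
Suppose that $\Zh_\lambda\cong W_k$ and that $\ker\ah_\lambda$ is tight on $\Yh_\lambda$. Then there is an embedding $j_\lambda\colon\Zh_\lambda\to E_k$ with $j_\lambda^*\gamma_k=\ah_\lambda$ near $\Yh_\lambda$.
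\end{proposition}

\begin{proof}
A contactomorphism $\Yh_\lambda\to\partial W_k$ lifts to an embedding of $\Yh_\lambda$, as a graph in the symplectization $\RR\times\partial W_k\subset E_k$, that pulls $\gamma_k$ back to $\ah_\lambda$. Matching the two Liouville flows extends it to a collar, with the same property. The graph bounds a copy of $W_k$. By fact (2) and the uniqueness of collars, the embedding extends over $\Zh_\lambda$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thrm:main}(2)]
Let $\omega_X$ be $\omega$ on $N$ and $j_\lambda^*\omega_k$ on $\Zh_\lambda$. This is a symplectic form on $X$. The forms $j_\lambda^*\gamma_k-\ah_\lambda$ extend by zero from $\Zh_\lambda$ to $X$, and
\[\omega_X-\omega=d\sum_\lambda(j_\lambda^*\gamma_k-\ah_\lambda).\]
So $[\omega_X]=[\omega]=[\betat]$.
\end{proof}

\subsection{Families}\label{sub:families}

\begin{proof}[Proof of Theorem \ref{thrm:main}(3)]
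By compactness, one choice of $\delta$ and $\kappa$ serves for all parameters. The inequality \eqref{eq:mu} is open in $\betat_\lambda$ and convex in $\mu_\lambda$. So a partition of unity on $[0,1]^n$ gives a smooth family of forms $\mu_\lambda$. Lemma \ref{lemma:perturb}, applied on $N\times[0,1]^n$ and $\Yh_\lambda\times[0,1]^n$, gives one $\epsilon$ for all parameters. This is the required family on $N$.

Apply Gray's theorem along the segments from $0\in[0,1]^n$. It identifies all the contact structures on $\Yh_\lambda$ with the one at $0$, smoothly in the parameter. So if one is tight then all are, and the proof of Proposition \ref{prop:cap} gives a smooth family of collar embeddings. Isotopy extension along the same segments extends these to a smooth family $j_\lambda$, starting from any given choice at $0$. The forms $\omega_X$ then vary smoothly. If $[\betat]$ is constant, they are cohomologous, and so they are isotopic by Moser's theorem.
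\end{proof}

\subsection{Uniqueness}\label{sub:unique}

It remains to see that the choice of $j_\lambda$ does not matter. We use the following theorem of Gromov and McDuff \cite{Gr,Mc}; see also \cite{We}.

\begin{theorem}\label{thrm:ruled}
Let $J$ be a compatible almost-complex structure on a closed, connected symplectic 4-manifold $M$. Let $e$ be the class of an embedded $J$-sphere with $e\cdot e=0$. If $e$ is not a sum of two or more classes of nonconstant $J$-spheres, then the $J$-spheres in the class $e$ are the fibers of a smooth fibration of $M$.
\end{theorem}

\begin{proposition}\label{prop:relative}
Let $(E,\omega_E)$ be a connected, exact symplectic 4-manifold obtained from $(E_k,\omega_k)$ by replacing one compact subset with another. Then there is a symplectomorphism $E\to E_k$ that is the identity near infinity.
\end{proposition}

\begin{proof}
Choose a compact subsurface $P_0\subset P$ and a round disk $D_0\subset\CC$ such that the replacement takes place in the interior of $P_0\times D_0$. Let $K\subset E$ be the piece that replaces this product. Embed $P_0$ in a closed symplectic surface $F$ with $F\setminus P_0$ connected. Compactify a larger open round disk to a symplectic sphere $S^2$ by adding a point $\infty$. Let $M$ be $F\times S^2$ with $P_0\times D_0$ replaced by $K$. Choose a compatible $J$ on $M$ that is a product outside $K$.

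The $J$-curves $\{x\}\times S^2$ for $x\notin P_0$ and $F\times\{y\}$ for $y\notin D_0$ cover $M\setminus K$. Their classes $e$ and $e'$ have square zero, and $e\cdot e'=1$. By exactness, a nonconstant $J$-sphere cannot lie in $K$, so it meets one of these curves. By positivity of intersections it then pairs positively with $e+e'$. Since $(e+e')\cdot e=1$, Theorem \ref{thrm:ruled} applies.

Each fiber meets every $F\times\{y\}$ with $y\notin D_0$ once and transversely. So over the disk $D_\infty=S^2\setminus D_0$ it is the graph of a holomorphic map $u\colon D_\infty\to F$. Labeling the fiber by $u(\infty)$ defines a fibration $\pi\colon M\to F$. Choose a smooth map $\psi\colon D_\infty\to D_\infty$ with nonnegative Jacobian that is the identity near $\partial D_0$ and has constant value $\infty$ near $\infty$. On $F\times D_\infty$, replace $\pi(x,y)$ by $\pi(x,\psi(y))$. The fibers there become the graphs of the maps $u\circ\psi$, so they are still symplectic.

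Now $\pi$ is the product projection near $F\times\{\infty\}$ and over $F\setminus P_0$. It therefore induces a fibration $E\to P$ by symplectic planes that is the product projection near infinity. The group of diffeomorphisms of a disk fixing a neighborhood of the boundary is contractible \cite{Sm}, so the trivialization near infinity extends over $E$. We may thus assume that $E=E_k$ as a manifold, that $\omega_E=\omega_k$ near infinity, and that $\omega_E\wedge\sigma>0$.

For $c$ large, the three straight segments
\[\omega_k\ \longrightarrow\ \omega_k+c\sigma\ \longrightarrow\ \omega_E+c\sigma\ \longrightarrow\ \omega_E\]
consist of symplectic forms, because $(\eta+c\sigma)^2=\eta^2+2c\,\eta\wedge\sigma$ for any 2-form $\eta$. Near infinity, the form at time $t$ is $(1+c_t)\sigma+\sigma_\CC$ with $c_t\in[0,c]$. Pull it back by the Liouville flow of $P$ for time $-\log(1+c_t)$. The result is a path of symplectic forms from $\omega_k$ to $\omega_E$ that is constant outside a compact set. Since $H^2_c(E_k;\RR)\cong H_2(E_k;\RR)=0$, Moser's argument gives a compactly supported diffeomorphism carrying one end of the path to the other.
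\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thrm:main}(2)]
First let $j,j'\colon\Zh_\lambda\to E_k$ be two choices in Proposition \ref{prop:cap}, and let $\Lambda_T$ be the Liouville flow of $E_k$. Near the boundary, $j'\circ j^{-1}$ preserves $\gamma_k$. It therefore extends to a map $\phi$ from the exterior of $j(\Zh_\lambda)$ onto the exterior of $j'(\Zh_\lambda)$ that preserves $\gamma_k$ and commutes with the flow. Apply Proposition \ref{prop:relative} to $E=E_k$, with its end identified with the standard one by $\phi$. We obtain a symplectomorphism $\Phi$ of $E_k$ that agrees with $\phi$ near infinity.

For large $T$, the symplectomorphism $\Phi_T=\Lambda_{-T}\circ\Phi\circ\Lambda_T$ agrees with $\phi$ on the whole exterior and near the boundary. So $(j')^{-1}\circ\Phi_T\circ j$ is a diffeomorphism of $\Zh_\lambda$ that is the identity near $\Yh_\lambda$ and identifies the two fillings. Extended by the identity, it identifies the two forms on $X$.

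The other choices are $\delta$, $\kappa$, the $\mu_\lambda$ and $\epsilon$. For fixed $\delta$, the allowed $\kappa$ and $\mu_\lambda$ form convex sets, and $\epsilon$ may always be decreased. Once $r$ is small enough, decreasing $\delta$ does not change the form. So any two sets of choices are joined by a path, along which $N$ moves by an isotopy. The argument of Section \ref{sub:families} applies to this path. It shows that tightness does not depend on the choices, and that the two forms on $X$ are isotopic for suitable embeddings $j_\lambda$. We have just seen that changing the $j_\lambda$ changes the form by a diffeomorphism.
\end{proof}

\begin{thebibliography}{LC24}

\bibitem[Au]{Au} D. Auroux, \emph{Symplectic 4-manifolds as branched coverings of $\CP^2$}, Invent. Math. 139 (2000), 551--602.

\bibitem[BT]{BT} R. Bott and L. Tu, \emph{Differential forms in algebraic topology}, Grad. Texts in Math. 82, Springer, 1982.

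\bibitem[Ca]{Ca} E. Calabi, \emph{An intrinsic characterization of harmonic one-forms}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 101--117.

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem[Co]{Co} V. Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997), 659--663.

\bibitem[El]{El} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem[ET]{ET} Y. Eliashberg and W. Thurston, \emph{Confoliations}, Univ. Lecture Ser. 13, Amer. Math. Soc., 1998.

\bibitem[GK]{GK} D. Gay and R. Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. 20 (2016), 3097--3132.

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

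\bibitem[Ka]{Ka} G. Katz, \emph{Holography of geodesic flows, harmonizing metrics, and billiards' dynamics}, arXiv:2003.10501.

\bibitem[LC20]{LC20} P. Lambert-Cole, \emph{Symplectic trisections and the adjunction inequality}, arXiv:2009.11263.

\bibitem[LC22]{LC22} P. Lambert-Cole, \emph{Symplectic forms on trisected 4-manifolds}, arXiv:2212.13576.

\bibitem[LC24]{LC24} P. Lambert-Cole, \emph{Constructions of symplectic forms on 4-manifolds}, arXiv:2403.05512.

\bibitem[LMS]{LMS} P. Lambert-Cole, J. Meier and L. Starkston, \emph{Symplectic 4-manifolds admit Weinstein trisections}, J. Topol. 14 (2021), 641--673.

\bibitem[LP]{LP} F. Laudenbach and V. Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972), 337--344.

\bibitem[Mc]{Mc} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem[Sm]{Sm} S. Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc. 10 (1959), 621--626.

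\bibitem[Su]{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976), 225--255.

\bibitem[Th]{Th} W. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem[We]{We} C. Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\end{thebibliography}

\end{document}
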